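\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The symmetry groups of complete hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

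\maketitle

\section{Introduction}

A complete Riemannian manifold of non-negative sectional curvature is
the product of a Euclidean space and a manifold whose isometry group is
compact \cite[\S6]{CG}. Its symmetries are therefore built from rigid
motions and compact groups. For positive Ricci curvature there is no
such theorem: Wei \cite{Wei} showed that every simply connected
nilpotent Lie group acts effectively by isometries on some complete
manifold of positive Ricci curvature. One may ask which of the two
patterns is followed by Ricci-flat metrics, and in particular whether
the Heisenberg group can act on a complete Ricci-flat manifold. There
is no local obstruction. The Gibbons--Hawking metric
\begin{equation}\label{GH}
   z\,(dx^{2}+dy^{2}+dz^{2}) + z^{-1}(dw+x\,dy)^{2} \qquad (z>0)
\end{equation}
is Ricci-flat, indeed hyperk\"ahler, and has Heisenberg symmetry; but
it is incomplete.

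The published results that we know of concern groups with large
orbits. Homogeneous Ricci-flat manifolds are flat \cite{AK}. In
dimension four, when the group has three-dimensional orbits, the
equations become ordinary differential equations, and incompleteness
has been established by solving them: see \cite{CM} for hyperk\"ahler
metrics with Heisenberg symmetry, \cite{CS} for Ricci-flat metrics
with Heisenberg symmetry and one further Killing field, and
\cite{dA} for other three-dimensional groups. In this paper we answer
the question for all hyperk\"ahler manifolds. Nothing is assumed about
the dimension, the orbits, the curvature, the volume growth or the
topology.

A Riemannian manifold is \emph{hyperk\"ahler} if it is equipped with
parallel, orthogonal complex structures $I$, $J$, $K$ which multiply
like the unit quaternions. Such a manifold is Ricci-flat. An isometry
or a Killing field is \emph{triholomorphic} if it preserves each of
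$I$, $J$, $K$. All our manifolds are connected. The main result is a
list of the groups which can occur.

\begin{proposition}\label{main}
   For a connected Lie group $G$, the following are equivalent:
   \begin{enumerate}
      \item\label{acts} $G$ acts effectively by isometries on some
      complete hyperk\"ahler manifold;
      \item\label{free} $G$ acts freely, properly and
      triholomorphically on some complete hyperk\"ahler manifold;
      \item\label{form} $G$ is a semidirect product $V\rtimes L$, where
      $V$ is a Euclidean vector space and $L$ is the product of a
      compact connected group and a vector group, acting orthogonally
      on $V$.
   \end{enumerate}
   In particular, a connected nilpotent group of isometries of a
   complete hyperk\"ahler manifold is abelian.
\end{proposition}

These are exactly the groups that occur for non-negative sectional
curvature. The existence statement comes from Kronheimer's metrics on
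the cotangent bundles of complex Lie groups \cite{Kr}. The obstruction
comes from the following splitting theorem. We call a Lie algebra
\emph{compact} if it has an invariant inner product.

\begin{proposition}\label{split}
   Let $M$ be a complete hyperk\"ahler manifold with no non-zero
   parallel vector field, and let $\g_{0}$ be its Lie algebra of
   triholomorphic Killing fields. Then $\g_{0}$ has an inner product
   which is invariant under every Killing field that normalizes
   $\g_{0}$. In particular, $\g_{0}$ is compact.
\end{proposition}

Thus a non-compact algebra of triholomorphic Killing fields forces the
universal cover to split off a flat factor $\Hq$. The usual route to a
splitting is to find a line, but we do not take it. We show instead that
an isometry which shears the Killing fields makes one of them bounded,
and that the bracket of a bounded Killing field with one of linear
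growth is a limit of gradients, and so is parallel.

Proposition~\ref{split} is proved in \S2. In \S3 we deduce
Proposition~\ref{main}, and draw consequences for local metrics such
as \eqref{GH} and for fundamental groups. The question for general
Ricci-flat metrics is answered here only for Killing fields of at most
linear growth.

\section{Killing fields}

Let $M$ be a complete Riemannian manifold of dimension $m$. Fix a point
$p$, write $r$ for the distance from $p$, and let $B_{R}$ be the ball
$\{r<R\}$. Let $\cL$ be the space of Killing fields $X$ of at most
linear growth, meaning that $|X|\le C(1+r)$ for some constant $C$.
This space is finite-dimensional, does not depend on $p$, and is
preserved by every isometry. We shall prove two statements:
\begin{enumerate}
   \item\label{growth} \emph{if $M$ is hyperk\"ahler, every
   triholomorphic Killing field belongs to $\cL$;}
   \item\label{bounded} \emph{if $M$ is Ricci-flat and has no non-zero
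   parallel vector field, then for each isometry $\phi$ the operators
   $\phi_{*}^{k}$ $(k\in\mathbb{Z})$ on $\cL$ are uniformly bounded.}
\end{enumerate}

For a Killing field $X$, the endomorphism $\nabla X$ is skew, and
\begin{equation}\label{hessian}
   \tfrac12\Hess|X|^{2}(v,v)=|\nabla_{v}X|^{2}-\kappa(v,X),
\end{equation}
where $\kappa(v,w)=\langle R(v,w)w,v\rangle$. On a hyperk\"ahler
manifold, $X$ is triholomorphic exactly when $\nabla X$ commutes with
$I$, $J$ and $K$.

\subparagraph{Proof of~(\ref{growth}).}
We use the maximum principle, with the Laplacian replaced by the trace
of the Hessian along a quaternionic line. The curvature identity which
makes this possible is well known. Identities of this kind underlie the
comparison theorems of Kong, Li and Zhou \cite{KLZ} and the estimates
of Dinew and Sroka \cite{DS}, and the argument resembles Liu's
three-circle theorem \cite{Liu}. We need (\ref{growth}) as a tool, and
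claim no priority for it.

In what follows, $q$ runs over $\{1,I,J,K\}$. For a function $h$ and a
tangent vector $v$, put
\[
     Qh(v)=\sum_{q}\Hess h\,(qv,qv).
\]
The Bianchi identity on a K\"ahler manifold gives
\[
    \kappa(v,w)+\kappa(Iv,w)=\langle R(v,Iv)Iw,w\rangle .
\]
Replacing $v$ by $Jv$ changes the sign of the right-hand side, because
$R(Jv,IJv)=-R(Jv,JIv)=-R(v,Iv)$. Hence
\begin{equation}\label{trace}
     \sum_{q}\kappa(qv,w)=0 \qquad\text{for all } v,w.
\end{equation}

We first apply this to the distance function. Let $x\neq p$, and let
$c:[0,\ell]\to M$ be a minimizing geodesic of unit speed from $p$ to
$x$. Extend $v\in T_{x}M$ to a parallel field $v(s)$ along $c$, and
for small $v$ define
\[
    c_{v}(s)=\exp_{c(s)}\Bigl(\frac{s}{\ell}\,v(s)\Bigr),\qquad
    E(\exp_{x}v)=\ell\int_{0}^{\ell}|\dot c_{v}|^{2}\,ds .
\]
The function $E$ is smooth near $x$. It satisfies $E\ge r^{2}$, with
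equality at $x$. The formulae for the first and second variation of
energy give, at $x$,
\[
    \nabla E=2\ell\,\dot c(\ell),\qquad
    \Hess E(v,v)=2|v|^{2}-\frac{2}{\ell}\int_{0}^{\ell}
          s^{2}\,\kappa\bigl(v(s),\dot c(s)\bigr)\,ds .
\]
Since $I$, $J$, $K$ are parallel, \eqref{trace} shows that at $x$
\begin{equation}\label{support}
      |\nabla E|^{2}=4E,\qquad QE(v)=8|v|^{2}.
\end{equation}

Next let $X$ be a triholomorphic Killing field and put $f=|X|^{2}$. At
a point where $X\ne0$, let $e=X/|X|$. From \eqref{hessian} and
\eqref{trace} we have $Qf(e)=8|\nabla_{e}X|^{2}$. Also
$\nabla f=-2\nabla_{X}X$, so that
$|\nabla f|^{2}=4f|\nabla_{e}X|^{2}$. For $u=\log f$ it follows that
\begin{equation}\label{logX}
      Qu(e)=2|\nabla u|^{2}-\sum_{q}\langle\nabla u,qe\rangle^{2}.
\end{equation}

Fix $R>1$ and $\epsilon>0$, and consider the continuous function
\[
         F=f\cdot(r^{-2}-R^{-2})^{1+\epsilon}
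\]
on the compact set $\{1\le r\le R\}$. We claim that it cannot have a
positive maximum at a point $x$ with $1<r(x)<R$. Suppose that it does,
and put
\[
        \psi(t)=-(1+\epsilon)\log(t^{-1}-R^{-2})\qquad(0<t<R^{2}).
\]
Then $\log F=u-\psi(r^{2})$. As $\psi$ is increasing, the smooth
function $u-\psi(E)$ also has a local maximum at $x$. Write $t=E(x)$
and $b=(1-t/R^{2})^{-1}$, so that $b>1$ and
\[
      \psi'(t)=(1+\epsilon)\,\frac{b}{t},\qquad
      \psi''(t)=(1+\epsilon)\,\frac{b^{2}-2b}{t^{2}} .
\]
Define $\sigma$ by $\sum_{q}\langle\nabla E,qe\rangle^{2}=4\sigma t$.
The four vectors $qe$ are orthonormal, so $0\le\sigma\le1$. At $x$ we
have $\nabla u=\psi'\nabla E$, and \eqref{support} and \eqref{logX}
give
\begin{align*}
   Q\bigl(u-\psi(E)\bigr)(e)
     &=4t(2-\sigma)(\psi')^{2}-8\psi'-4\sigma t\,\psi''\\
     &=\frac{4(1+\epsilon)b}{t}
        \Bigl(2(1-\sigma)(b-1)+\epsilon(2-\sigma)b\Bigr).
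\end{align*}
This is positive, which is impossible at a local maximum.

Since $F$ vanishes where $r=R$, we conclude that
$F\le\max_{r\le1}f$. Letting $R\to\infty$ and then $\epsilon\to0$, we
obtain
\[
         |X|\le r\cdot\max_{r\le 1}|X| \qquad (r\ge1),
\]
and (\ref{growth}) is proved.

\subparagraph{Proof of~(\ref{bounded}).}
On a compact Ricci-flat manifold every Killing field is parallel, so we
may suppose that $M$ is not compact. Write $\av_{R}(h)$ for the mean
value of $h$ over $B_{R}$. We shall use four standard facts about
complete non-compact manifolds of non-negative Ricci curvature. In
them, $C$ depends only on $m$.
\begin{itemize}
   \item[(a)] We have $\vol B_{aR}\le a^{m}\vol B_{R}$ for $a\ge1$, and
   $\Delta r\le(m-1)/r$ in the sense of distributions.
   \item[(b)] If $u\ge0$ is subharmonic on $B_{R}$, then
   $\sup_{B_{R/2}}u\le C\av_{R}(u)$ (Li and Schoen \cite{LS}).
   \item[(c)] If $h$ is smooth, then
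   $\av_{R}(|h-\av_{R}(h)|^{2})\le CR^{2}\av_{R}(|\nabla h|^{2})$
   (Buser \cite{Bu}; see also \cite[\S5.6]{SC}).
   \item[(d)] If $u$ is bounded and subharmonic on $M$, then
   $\av_{R}(u)\to\sup u$ as $R\to\infty$ (Li \cite{Li}).
\end{itemize}
Because $M$ is Ricci-flat, Killing fields and gradients of harmonic
functions both satisfy $\nabla^{*}\nabla W=0$. For any solution of this
equation we have $\Delta|W|^{2}=2|\nabla W|^{2}$.

The main step is the following lemma. Its estimate \eqref{decay} is
obtained in the way that Cheeger, Colding and Minicozzi \cite{CCM}
estimate the Hessian of a harmonic function of linear growth.

\begin{lemma}\label{bracket}
   Let $M$ be complete, non-compact and Ricci-flat. If $X\in\cL$ and
   $Z$ is a bounded Killing field, then $[X,Z]$ is parallel, and
   \[
       \av_{R}\Bigl(\bigl|\nabla\langle X,Z\rangle-[X,Z]\bigr|^{2}\Bigr)
       \longrightarrow0\qquad\text{as } R\to\infty .
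   \]
\end{lemma}

\begin{proof}
The function $v=\sup|Z|^{2}-|Z|^{2}$ is non-negative and satisfies
$\Delta v=-2|\nabla Z|^{2}$. By (d), $\av_{R}(v)\to0$. Choose a smooth
non-increasing function $\eta$ which is $1$ on $[0,1]$ and $0$ on
$[2,\infty)$, and put $\chi=\eta(r/R)$. By (a), $\Delta\chi\ge-CR^{-2}$
as a distribution, and $\Delta\chi$ is supported in the closure of
$B_{2R}$. So
\[
   2\int_{B_{R}}|\nabla Z|^{2}\le-\int\chi\,\Delta v
      =-\int v\,\Delta\chi\le CR^{-2}\int_{B_{2R}}v .
\]
Using the volume bound in (a), we deduce that
\begin{equation}\label{decay}
      R^{2}\av_{R}(|\nabla Z|^{2})\longrightarrow0 .
\end{equation}

Put $h=\langle X,Z\rangle$ and $W=[X,Z]=\nabla_{X}Z-\nabla_{Z}X$. Since
$\nabla X$ and $\nabla Z$ are skew,
\[
      \nabla h=-\nabla_{Z}X-\nabla_{X}Z=W-2\nabla_{X}Z .
\]
The field $\beta=\nabla h-W$ therefore has $|\beta|\le2|X|\,|\nabla Z|$.
The linear growth of $X$ and \eqref{decay} give
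$\av_{R}(|\beta|^{2})\to0$, which is the second assertion.

For the first, let $g_{R}\in H^{1}_{0}(B_{R})$ minimize
$\int_{B_{R}}|\beta-\nabla g_{R}|^{2}$. The Killing field $W$ has zero
divergence, so $\Delta g_{R}=\dv\beta=\Delta h$, and
$h_{R}=h-g_{R}$ is harmonic on $B_{R}$. The vector field
\[
         \nabla h_{R}-W=\beta-\nabla g_{R}
\]
is annihilated by $\nabla^{*}\nabla$, so its squared norm is
subharmonic. By (b) and the minimizing property of $g_{R}$,
\[
     \sup_{B_{R/2}}|\nabla h_{R}-W|^{2}\le C\av_{R}(|\beta|^{2})
       \longrightarrow0 .
\]
The $1$-form dual to $W$ is thus a locally uniform limit of exact
forms. It is therefore closed, which means that $\nabla W$ is
symmetric. But $\nabla W$ is also skew, so it vanishes.
\end{proof}

Now let $\phi$ be an isometry, and let $d$ be the distance from $p$ to
$\phi(p)$. For $X\in\cL$ and $k\in\mathbb{Z}$ we have
\begin{equation}\label{powers}
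    |\phi_{*}^{k}X|(x)=|X|(\phi^{-k}x)\le C_{X}\bigl(1+r(x)+|k|d\bigr).
\end{equation}
A Killing field which vanishes on an open set is zero, so
$\max_{r\le1}|X|$ is a norm on $\cL$. In this norm the powers of
$\phi_{*}$ and of its inverse grow at most linearly. All the
eigenvalues of $\phi_{*}$ therefore have modulus $1$, and it remains to
show that $\phi_{*}$ is semisimple.

If it is not, there are $X,Z\in\cL\otimes\mathbb{C}$ and
$\lambda\in\mathbb{C}$, with $Z\ne0$ and $|\lambda|=1$, such that
\[
    \phi_{*}^{k}Z=\lambda^{k}Z,\qquad
    \phi_{*}^{k}X=\lambda^{k}(X+kZ).
\]
The inequality \eqref{powers} holds also for complex fields, with the
Hermitian norm. Divide it by $k$ and let $k\to\infty$, keeping $x$
fixed. The result is $|Z|(x)\le C_{X}d$. So $Z$ is bounded.

Extend the metric complex-bilinearly and put
$h=\langle X,\bar Z\rangle$. Apply Lemma~\ref{bracket} to the real and
imaginary parts of $X$ and $Z$. The brackets vanish, since $M$ has no
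non-zero parallel vector field, and we obtain
\begin{equation}\label{flat}
      \av_{R}(|\nabla h|^{2})\longrightarrow0 .
\end{equation}
On the other hand,
\[
     h\circ\phi^{-k}
       =\langle\phi_{*}^{k}X,\phi_{*}^{k}\bar Z\rangle
       =h+k|Z|^{2}.
\]
For $k\ge1$, both $B_{k}$ and $\phi^{-k}(B_{k})$ lie in the ball
$B'=B_{(1+d)k}$. Let $h'$ be the mean value of $h$ over $B'$. As $\phi$
preserves volume, (c) gives
\begin{align*}
   k\,\bigl\||Z|^{2}\bigr\|_{L^{2}(B_{k})}
     &=\|h\circ\phi^{-k}-h\|_{L^{2}(B_{k})}\\
     &\le2\|h-h'\|_{L^{2}(B')}
      \le C(1+d)\,k\,\|\nabla h\|_{L^{2}(B')} .
\end{align*}
By (a) and \eqref{flat}, it follows that $\av_{k}(|Z|^{4})\to0$, and
hence $\av_{k}(|Z|^{2})\to0$. But $|Z|^{2}$ is bounded and subharmonic,
so (d) says that these averages tend to $\sup|Z|^{2}$. Thus $Z=0$. This
contradiction proves (\ref{bounded}).

\medskip
We can now prove Proposition~\ref{split}. Let $Y$ be a Killing field
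which normalizes $\g_{0}$. It is complete, because $M$ is. By
(\ref{growth}), $\g_{0}$ is a subspace of $\cL$, and by
(\ref{bounded}), applied to the time-one flow of $Y$, the one-parameter
group $\exp(t\ad Y)$ is bounded on $\g_{0}$. So the operators $\ad Y$
form a Lie algebra $\fa\subset\mathfrak{gl}(\g_{0})$ in which every
element is semisimple with imaginary eigenvalues. The invariant form
$-\tr(AB)$ is then positive definite on $\fa$, and $\fa$ is the sum of
its centre and a compact semisimple algebra. The semisimple part
generates a compact group, by Weyl's theorem. The centre generates a
product of finitely many commuting bounded one-parameter groups. Hence
$\fa$ generates a group with compact closure, and averaging over this
closure gives the required inner product.

\subparagraph{Remarks.}
(A) The quaternions play no part in (\ref{bounded}). The same
deduction shows that on any complete Ricci-flat manifold without
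non-zero parallel vector fields, the ideal $\cL$ of the Killing algebra
is compact.

(B) Parallel fields do have to be excluded. The triholomorphic Killing
algebra of flat $\Hq^{n}$ is $\Hq^{n}\rtimes\mathfrak{sp}(n)$, and a
translation shears a rotation in just the way considered above.

\section{The isometry group}

Let us say that a Lie algebra is \emph{of Euclidean type} if it has the
form $V\rtimes\fl$, where $V$ is a Euclidean vector space, regarded as
an abelian ideal, and $\fl$ is a compact Lie algebra acting on $V$ by
skew maps. Direct sums of such algebras are again of this type. To
pass from Proposition~\ref{split} to Proposition~\ref{main} we have to
allow for flat factors, and for Killing fields which rotate the complex
structures. The outcome is the following.

\begin{proposition}\label{algebra}
   Every Lie algebra of Killing fields on a complete hyperk\"ahler
   manifold is of Euclidean type.
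\end{proposition}

\subparagraph{Remarks.}
(A) A nilpotent algebra of Euclidean type is abelian. Indeed $\fl$ is
then compact and nilpotent, hence abelian, and it acts on $V$ by maps
which are both skew and nilpotent, hence zero.

(B) The proposition gives a local obstruction to completeness. A
Ricci-flat metric is real-analytic \cite{DK}, and on a simply connected
analytic manifold a Killing field defined on a small ball extends to
the whole manifold \cite{No}. So the Killing algebra of any connected
open subset of a complete hyperk\"ahler manifold embeds in that of the
universal cover, and is of Euclidean type. In no dimension, therefore,
can a metric with a Heisenberg algebra of Killing fields be isometric to
an open subset of a complete hyperk\"ahler manifold.

\medskip
The proof needs an elementary lemma.

\begin{lemma}\label{sub}
   Every subalgebra $\h$ of a Lie algebra of Euclidean type is of
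   Euclidean type. It can be written as $\fa\rtimes\fq$, with $\fq$
   compact and acting on $\fa$ by skew maps, in such a way that $\fq$
   annihilates no non-zero vector of $\fa$.
\end{lemma}

\begin{proof}
Suppose that $\h\subset V\rtimes\fl$. A subalgebra of a compact algebra
is compact, so we may assume that $\h$ maps onto $\fl$. Let $V_{0}$ be
the subspace of $V$ annihilated by $\fl$, and $V_{1}$ its orthogonal
complement. Then
\[
        V\rtimes\fl=V_{1}\rtimes(V_{0}\oplus\fl).
\]
Put $\fa=\h\cap V_{1}$ and $\fq=\h/\fa$. The algebra $\fq$ embeds in
$V_{0}\oplus\fl$, so it is compact. It acts on $\fa$ by skew maps and
annihilates no non-zero vector. If $\{e_{i}\}$ is an orthonormal basis
for an invariant inner product on $\fq$, the Casimir element
$\sum e_{i}^{2}$ is therefore negative definite on $\fa$, and so
invertible. As in the usual proof of Whitehead's lemma, this implies
that $H^{2}(\fq,\fa)=0$. The extension of $\fq$ by $\fa$ consequently
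splits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{algebra}]
Killing fields lift to the universal cover. By Lemma~\ref{sub}, it is
enough to treat the full Killing algebra of a simply connected manifold
$M$. Consider the de~Rham decomposition
\[
          M=\R^{k}\times M_{1}\times\dots\times M_{s}.
\]
The holonomy group is the product of those of the factors, and $I$,
$J$, $K$ commute with it. They therefore preserve the tangent space of
each factor, so each $M_{i}$ is a complete hyperk\"ahler manifold. The
Killing algebra of $M$ is the direct sum of those of the factors
\cite[Ch.~VI, Theorem~3.5]{KN}, and that of $\R^{k}$ is
$\R^{k}\rtimes\mathfrak{so}(k)$. So we may assume that $M$ is
irreducible, in which case it has no non-zero parallel vector field.

Let $\g$ be the Killing algebra of $M$. By Schur's lemma, the parallel
endomorphisms of $TM$ form a finite-dimensional real division algebra.
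This algebra contains $I$, $J$, $K$, so it is the copy of $\Hq$ which
they generate. Isometries act on it by automorphisms, and we obtain a
homomorphism
\[
           \g\longrightarrow\mathfrak{so}(3)
\]
whose kernel is $\g_{0}$. In particular $\g_{0}$ is an ideal, and by
Proposition~\ref{split} it has an inner product invariant under the
whole of $\g$.

Write $\g_{0}=\fz\oplus\fs$, where $\fz$ is the centre and
$\fs=[\g_{0},\g_{0}]$ is compact and semisimple. Both are ideals in
$\g$. Every derivation of $\fs$ is inner, so $\g=\fc\oplus\fs$, where
$\fc$ is the centralizer of $\fs$ in $\g$. We have
$\fc\cap\g_{0}=\fz$, and so $\fc/\fz$ is a subalgebra of
$\mathfrak{so}(3)$. It is either of dimension at most one, or all of
$\mathfrak{so}(3)$. In both cases it lifts to a subalgebra $\fq$ of
$\fc$: trivially in the first, and by Levi's theorem in the second.
Hence
\[
           \g=\fz\rtimes(\fq\oplus\fs).
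\]
The algebra $\fq\oplus\fs$ is compact and acts on $\fz$ by skew maps,
as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
It is clear that (\ref{free}) implies (\ref{acts}).

Suppose that (\ref{acts}) holds. By Proposition~\ref{algebra} and
Lemma~\ref{sub}, the Lie algebra of $G$ has the form $V\rtimes\fl$,
where $\fl$ is compact, acts by skew maps, and annihilates no non-zero
vector of $V$. So $G$ is the quotient of a simply connected group
$V\rtimes\tilde L$ by a discrete central subgroup $D$. If $(v,l)$ is
central, then $v$ is fixed by $\tilde L$ and is therefore zero; and $l$
then acts trivially on $V$. Thus $G=V\rtimes L$ with $L=\tilde L/D$.
The connected group $L$ has a bi-invariant metric, so it is a product
$L_{0}\times\R^{j}$ with $L_{0}$ compact \cite[Lemma~7.5]{Mi}. This
is (\ref{form}). The assertion about nilpotent groups follows from
Remark~(A) above.

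Finally, suppose that (\ref{form}) holds, with $L=L_{0}\times\R^{j}$
acting through $\rho:L\to SO(V)$. The map
$(v,l)\mapsto\bigl((v,\rho(l)),l\bigr)$ embeds $G$ as a closed
subgroup of
\[
       \hat G=\bigl(V\rtimes SO(V)\bigr)\times L_{0}\times\R^{j}.
\]
It is enough to find an action of $\hat G$ of the required kind. We use
Kronheimer's theorem \cite[Proposition~1 and \S2, Remark~(A)]{Kr}: for
a compact Lie group $U$ with complexification $U^{c}$, the manifold
$T^{*}U^{c}$ has a complete hyperk\"ahler structure for which the
translations by elements of $U$ are triholomorphic isometries. Take
$U=SO(V)\times L_{0}$, and form the complete hyperk\"ahler manifold
\[
       N=\bigl((V\oplus\R^{j})\otimes_{\R}\Hq\bigr)\times T^{*}U^{c}.
\]
Let $\hat G$ act on the first factor by real translations and by the
rotations in $SO(V)$. Let it act on the second by left-translation,
through the projection $\hat G\to U$. This action is isometric and
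triholomorphic. It is proper, because the action on the first factor is
already proper. An element which fixes a point has trivial image in
$U$, since $U$ acts freely on $T^{*}U^{c}$. It is then a translation of
the first factor with a fixed point, and so is the identity. This proves
(\ref{free}).
\end{proof}

\subparagraph{Further remarks.}
(C) The comparison with sectional curvature made in \S1 is now easy to
check. A group $V\rtimes L$ as in Proposition~\ref{main} acts on itself
by isometries of the non-negatively curved product metric on
$V\times L$. Conversely, by \cite[\S6]{CG}, the Killing algebra of a
complete manifold of non-negative sectional curvature is of Euclidean
type, and the argument for (\ref{acts})$\,\Rightarrow\,$(\ref{form})
applies unchanged.

(D) Let $M$ be a complete hyperk\"ahler manifold, and let $G$ be the
identity component of the isometry group of its universal cover. Then
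$\pi_{1}(M)\cap G$ is finitely generated and virtually abelian. For it
is a discrete subgroup of $\hat G$, so it acts on $V\oplus\R^{j}$ as a
discrete group of rigid motions with finite kernel, and Bieberbach's
theorem applies. In particular, $\pi_{1}(M)$ itself is finitely
generated and virtually abelian whenever the isometry group of the
universal cover has finitely many components.

(E) We have not shown that the isometry group of an irreducible complete
hyperk\"ahler manifold is compact. The arguments above do not exclude a
non-compact vector subgroup generated by $\fz$, possibly rotated by
$\fq$, and they do not bound the number of components.

\begin{thebibliography}{99}

\bibitem{AK} D.~V. Alekseevskii and B.~N. Kimel'fel'd, \emph{Structure
of homogeneous Riemann spaces with zero Ricci curvature}, Funct. Anal.
Appl. \textbf{9} (1975), 97--102.

\bibitem{dA} L.~C. de Andr\'es, M.~Fern\'andez, S.~Ivanov, J.~A.
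Santisteban, L.~Ugarte and D.~Vassilev, \emph{Bianchi type A
hyper-symplectic and hyper-K\"ahler metrics in 4D}, arXiv:1102.1518.

\bibitem{Bu} P.~Buser, \emph{A note on the isoperimetric constant},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 213--230.

\bibitem{CCM} J.~Cheeger, T.~H. Colding and W.~P. Minicozzi II,
\emph{Linear growth harmonic functions on complete manifolds with
nonnegative Ricci curvature}, Geom. Funct. Anal. \textbf{5} (1995),
948--954.

\bibitem{CG} J.~Cheeger and D.~Gromoll, \emph{On the structure of
complete manifolds of nonnegative curvature}, Ann. of Math. (2)
\textbf{96} (1972), 413--443.

\bibitem{CM} V.~Cort\'es and \'A.~Murcia, \emph{Heisenberg-invariant
self-dual Einstein manifolds}, arXiv:2111.11361.

\bibitem{CS} V.~Cort\'es and A.~Saha, \emph{Four-dimensional Einstein
manifolds with Heisenberg symmetry}, arXiv:2104.07280.

\bibitem{DK} D.~M. DeTurck and J.~L. Kazdan, \emph{Some regularity
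theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{14} (1981), 249--260.

\bibitem{DS} S.~Dinew and M.~Sroka, \emph{On the Alesker--Verbitsky
conjecture on hyperK\"ahler manifolds}, arXiv:2105.09344.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of
differential geometry, I}, Interscience, 1963.

\bibitem{KLZ} S.~Kong, P.~Li and D.~Zhou, \emph{Spectrum of the
Laplacian on quaternionic K\"ahler manifolds}, J. Differential Geom.
\textbf{78} (2008), 295--332.

\bibitem{Kr} P.~B. Kronheimer, \emph{A hyperk\"ahler structure on the
cotangent bundle of a complex Lie group}, MSRI preprint (1988),
arXiv:math/0409253.

\bibitem{Li} P.~Li, \emph{Large time behavior of the heat equation on
complete manifolds with non-negative Ricci curvature}, Ann. of Math.
(2) \textbf{124} (1986), 1--21.

\bibitem{LS} P.~Li and R.~Schoen, \emph{$L^{p}$ and mean value
properties of subharmonic functions on Riemannian manifolds}, Acta
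Math. \textbf{153} (1984), 279--301.

\bibitem{Liu} G.~Liu, \emph{Three-circle theorem and dimension estimate
for holomorphic functions on K\"ahler manifolds}, Duke Math. J.
\textbf{165} (2016), 2899--2919.

\bibitem{Mi} J.~Milnor, \emph{Curvatures of left invariant metrics on
Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{No} K.~Nomizu, \emph{On local and global existence of Killing
vector fields}, Ann. of Math. (2) \textbf{72} (1960), 105--120.

\bibitem{SC} L.~Saloff-Coste, \emph{Aspects of Sobolev-type
inequalities}, Cambridge University Press, 2002.

\bibitem{Wei} G.~Wei, \emph{Examples of complete manifolds of positive
Ricci curvature with nilpotent isometry groups}, Bull. Amer. Math. Soc.
(N.S.) \textbf{19} (1988), 311--313.

\end{thebibliography}

\end{document}
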